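\documentclass[reqno]{amsart}
\usepackage{fullpage,amssymb}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\un}{\mathbf 1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Out}{Out}
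\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Nonamenable gradings and nonisomorphic hyperfinite subfactors}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Popa conjectured that a nonamenable standard invariant never determines a hyperfinite subfactor. We prove this for all subfactors whose category of bimodules is Morita equivalent to a category faithfully graded by a nonamenable group. The neutral component of the grading is arbitrary, and we obtain continuum many pairwise stably nonisomorphic hyperfinite subfactors with the given invariant. This follows from a theorem on graded inclusions of factors, which also applies to a class of commuting square subfactors. The conjecture in full generality is not settled here.
\end{abstract}

\maketitle

\section*{Introduction}

By Popa's classification theorem \cite{Pop94,Pop99}, an extremal finite index subfactor of the hyperfinite II$_1$ factor~$R$ is determined by its standard invariant when this invariant is amenable. It is natural to ask whether amenability is also necessary. Popa raised this question in \cite[Problem~5.4.7]{Pop94}. In \cite[Conjecture~6.3.3]{Pop23} he conjectured that every nonamenable standard invariant which occurs in~$R$ belongs to at least two nonisomorphic subfactors of $R$, and suggested that there may be uncountably many.

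For outer actions of discrete groups the corresponding statement is a theorem of Jones~\cite{Jon83}, and Brothier and Vaes \cite{BV15} showed that every nonamenable countable group has uncountably many outer conjugacy classes of such actions on $R$. The first continuous families of irreducible hyperfinite subfactors with a common standard invariant were found by Bisch, Nicoara and Popa \cite{BNP07}, and further families were obtained in \cite{BV15}. These are group-type subfactors in the sense of Bisch and Haagerup \cite{BH96}. Very recently Bisch and Nicoara \cite{BN26} constructed a continuum of hyperfinite subfactors with the Temperley--Lieb--Jones invariant at every integer index $\ge5$ and every real index $\ge20$, and did the same for a family of Fuss--Catalan invariants.

In these works the standard invariant is explicitly known, and the subfactors are built from models designed so that their central sequences or symmetries can be computed. The conjecture, on the other hand, provides only one subfactor, about which nothing else is known. One can try to enlarge it, but then the unknown part contributes to any invariant one would like to compute.

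Our aim is to show that this difficulty can be overcome when the standard invariant has a nonamenable group as a quotient. We prove (Theorem~\ref{thm:morita}) that if the category of bimodules of a hyperfinite subfactor is Morita equivalent to a category faithfully graded by a nonamenable group, then its standard invariant is shared by continuum many hyperfinite subfactors. There is no further assumption on the group, and none on the neutral component of the grading. The case of a trivial neutral component already includes all nonamenable Bisch--Haagerup invariants, with an arbitrary $3$-cocycle. The general case includes, for instance, their tensor products with the invariant of any other hyperfinite subfactor.

This is deduced from our main result (Theorem~\ref{thm:main}), which concerns gradings of the factors themselves. If $N\subset M$ is graded by a group $\Gamma$, then every outer action $\beta$ of $\Gamma$ on $R$ gives a new hyperfinite subfactor $N^\beta\subset M^\beta$, whose standard invariant does not depend on $\beta$. To distinguish these subfactors we attach to every subfactor a countable subset of $[0,1)$. We never have to compute this set. It suffices to show, under a nonamenability assumption on the grading, that any given number belongs to it for a suitable $\beta$. A second application (Theorem~\ref{thm:cell}) is to commuting squares, such as those defined by arithmetic lattices in products of trees.

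Several ideas in the proof come from earlier work. The combination of property (T) with separability goes back to Connes \cite{Con80}. Our invariant is a version for bimodules of an argument of Nicoara, Popa and Sasyk \cite{NPS07}, who applied it to the crossed products of rotation algebras by subgroups of $\mathrm{SL}_2(\Z)$. The passage from free groups to all nonamenable groups follows Ioana \cite{Ioa11} and Epstein \cite{Eps07} and rests on the theorem of Gaboriau and Lyons \cite{GL09}. For actions on $R$ this route was taken in \cite{BV15}.

We stress that this is a partial solution of Popa's conjecture. Theorem~\ref{thm:morita} gives nothing, for example, for the Temperley--Lieb--Jones invariants, so in this respect it complements \cite{BN26}.

\smallskip

There are four sections. Section~\ref{sec:prelim} fixes notation and states the known results that we use. In Section~\ref{sec:twist} we introduce graded subfactors and their twists. Section~\ref{sec:main} contains the main theorem and its proof. The applications, together with examples, are in Section~\ref{sec:appl}.

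\section{Preliminaries}\label{sec:prelim}

\subsection{Subfactors and bimodules}\label{sec:subf}

Our general reference is \cite{JS97}. For a finite index inclusion $N\subset M$ of II$_1$ factors, we write its Jones tower as
$$
M_{-1}=N\subset M_0=M\subset M_1\subset\cdots,\qquad M_{k+1}=\langle M_k,e_k\rangle .
$$
The \emph{standard invariant} $\cG$ is the system of algebras $M_j'\cap M_k$, $-1\le j\le k$, with their inclusions, traces and Jones projections. It does not change under amplification. Two subfactors are \emph{stably isomorphic} if one is isomorphic to an amplification of the other.

The basic construction can be recognized as follows \cite{PP88}. Let $Q_0\subset Q_1\subset Q_2$ be II$_1$ factors with $[Q_1:Q_0]<\infty$, and assume that $Q_2$ is generated by $Q_1$ and a projection $e$ such that
\begin{equation}\label{eq:basic}
exe=E_{Q_0}(x)e\quad(x\in Q_1),\qquad E_{Q_1}(e)=[Q_1:Q_0]^{-1}1 .
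\end{equation}
Then $Q_2$ is the basic construction for $Q_0\subset Q_1$, with Jones projection $e$.

We will work with the separable Hilbert $N$-bimodule
$$
\cH(N\subset M)=\bigoplus_{k\ge0}L^2(M_k)\otimes\ell^2(\N).
$$
A countable direct sum of copies of this bimodule embeds into it. So does its tensor square over $N$, since $L^2(M_k)\cong L^2(M)^{\otimes_N(k+1)}$.

A vector $\xi$ in a Hilbert $N$-bimodule is \emph{tracial} if $(x\xi,\xi)=\tau(x)=(\xi x,\xi)$ for all $x\in N$. Such a vector is left and right bounded. If $\xi$ and $\eta$ are tracial, then so is $\xi\otimes_N\eta$. Indeed,
$$
(x\xi\otimes_N\eta,\xi\otimes_N\eta)=(\langle\xi,x\xi\rangle_N\eta,\eta)=\tau(\langle\xi,x\xi\rangle_N)=(x\xi,\xi)=\tau(x),
$$
and the computation on the other side is symmetric.

\subsection{Morita equivalence and graded categories}\label{sec:morita}

Denote by $\cC(N\subset M)$ the rigid C$^*$-tensor category of $N$-bimodules generated by $L^2(M)$. Its simple objects are the irreducible summands of the bimodules $L^2(M_k)$.

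Two rigid C$^*$-tensor categories $\cC$ and $\cD$ with simple units are \emph{Morita equivalent} \cite{Mug03} if they are the diagonal corners of a rigid C$^*$-$2$-category with two $0$-cells and nonzero off-diagonal corners. In this case $\cD$ is unitarily monoidally equivalent to the category of bimodules over an irreducible $Q$-system in $\cC$, see \cite[Theorems~3.2 and~A.1]{NY18}.

When $\cC=\cC(N\subset M)$, an irreducible $Q$-system in $\cC$ has the form $L^2(P)$ for a II$_1$ factor $P\supset N$ with $[P:N]<\infty$ and $N'\cap P=\C1$, and bimodules over the $Q$-system are the same as $P$-bimodules \cite{Lon94,Mas97,CHJP22}. Thus we may take for $\cD$ the category of $P$-bimodules whose restrictions to~$N$ lie in $\cC$. Let $Z$ be $L^2(P)$ regarded as a $P$-$N$-bimodule. It is irreducible, and the objects of $\cD$ are exactly the summands of the bimodules
\begin{equation}\label{eq:ZXZ}
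Z\otimes_NX\otimes_N\bar Z,\qquad X\in\cC.
\end{equation}

A \emph{faithful grading} of $\cD$ by a group $\Gamma$ is a surjective map $\deg\colon\Irr(\cD)\to\Gamma$ such that all simple summands of $X\otimes Y$ have degree $\deg X\deg Y$, for $X,Y\in\Irr(\cD)$. Then $\deg\un=1$ and $\deg\bar X=(\deg X)^{-1}$. The simple objects of degree $1$ generate a tensor subcategory, the \emph{neutral component}.

\subsection{Free groups}\label{sec:free}

Let $F\subset\mathrm{SL}_2(\Z)$ be the subgroup generated by
$$
s_1=\begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad s_2=\begin{pmatrix}1&0\\2&1\end{pmatrix}.
$$
It is free of rank two and has finite index. Denote by $v_1,v_2$ the standard basis of $\Z^2$. The pair $(\Z^2\rtimes F,\Z^2)$ has relative property (T), see \cite{Bur91}. Since $\Z^2$ is normal, this can be stated as follows. There is $C>0$ such that, for every unitary representation $U$ of $\Z^2\rtimes F$ and every vector $\xi$, the projection $\xi_0$ of $\xi$ onto the space of $\Z^2$-invariant vectors satisfies
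\begin{equation}\label{eq:T}
\|\xi-\xi_0\|\le C\max\{\|U_\gamma\xi-\xi\| : \gamma=v_1,v_2,s_1,s_2\}.
\end{equation}

We also need the theorem of Gaboriau and Lyons \cite{GL09}: for every countable nonamenable group $\Lambda$, there is an essentially free measure preserving action of $F$ on $[0,1]^\Lambda$ such that almost every $F$-orbit is contained in an orbit of the Bernoulli shift of $\Lambda$.

\subsection{Conventions}

Discrete groups are countable, and their unit is denoted by $1$. Finite von Neumann algebras have separable predual and come with a faithful normal tracial state $\tau$. The trace preserving conditional expectation onto a subalgebra $A$ is denoted by $E_A$. By a subfactor we mean a finite index inclusion of II$_1$ factors. Tensor products of von Neumann algebras are spatial, and infinite ones are taken with respect to the traces. We use Connes' theorem \cite{Con76} that an injective II$_1$ factor is isomorphic to $R$ without further mention.

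\section{Graded subfactors and their twists}\label{sec:twist}

In this section we show how a grading of a subfactor can be used to combine it with a group action.

\subsection{Gradings}

\begin{definition}
A \emph{$\Gamma$-grading} of a finite von Neumann algebra $M$ is an orthogonal decomposition $L^2(M)=\bigoplus_{g\in\Gamma}H_g$ such that $M[g]=M\cap H_g$ is dense in $H_g$ and
$$
1\in M[1],\qquad M[g]M[h]\subset M[gh],\qquad M[g]^*=M[g^{-1}].
$$
The elements of $M[g]$ are \emph{homogeneous of degree $g$}, and those of $M[1]$ are \emph{neutral}. We put $\supp M=\{g : M[g]\ne0\}$.
\end{definition}

To define a grading it is enough to give subspaces $\cA[g]\subset M$, with span dense in $L^2(M)$, such that
\begin{equation}\label{eq:pregrading}
\cA[g]\cA[h]\subset\cA[gh],\qquad\cA[g]^*=\cA[g^{-1}],\qquad\tau(\cA[g])=0\quad(g\ne1).
\end{equation}
Indeed, their closures $H_g$ are mutually orthogonal and $1\in H_1$. By continuity $H_g\cA[h]\subset H_{gh}$, and then $xH_h\subset H_{gh}$ for every $x\in M\cap H_g$.

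A von Neumann subalgebra $N\subset M$ is \emph{graded} if it is generated by homogeneous elements. It then inherits a grading, and $E_N(M[g])=N[g]$. If $N\subset M$ is a subfactor, we speak of a \emph{$\Gamma$-graded subfactor}.

\begin{lemma}\label{lem:tower}
Let $N\subset M$ be either a subfactor or an inclusion of finite dimensional algebras with a Markov trace. Assume that $M$ is $\Gamma$-graded and $N$ is a graded subalgebra. Then the grading has a unique extension to the basic construction $\langle M,e\rangle$ for which $e$ is neutral.
\end{lemma}

\begin{proof}
Let $\cA[g]$ be the span of the elements $xey$ with $x\in M[h]$ and $y\in M[h^{-1}g]$, $h\in\Gamma$. These spaces together span a dense subspace. We have
$$
(xey)(x'ey')=xE_N(yx')ey'\qquad\text{and}\qquad\tau(xey)=\tau(e)\tau(xy),
$$
so \eqref{eq:pregrading} holds and we get a grading. If $z\in M[g]$ and $x,y$ are homogeneous, then $\tau(z^*xey)=\tau(e)\tau(z^*xy)$ vanishes unless the degrees of $x$ and $y$ have product $g$. Hence $z$ has degree $g$ for the new grading. Finally, in any extension with $e$ neutral the space $\cA[g]$ has degree $g$, which gives uniqueness.
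\end{proof}

Thus the entire Jones tower of a graded subfactor is graded. We write $\cG[1]$ for the system of algebras $M_j'\cap M_k[1]$, with the traces and Jones projections inherited from $\cG$, and call it the \emph{neutral part} of the standard invariant. In both of our applications we will have $\cG[1]=\cG$.

\subsection{Twisting by an action}

Let $N\subset M$ be a $\Gamma$-graded subfactor and $\beta$ be an outer action of $\Gamma$ on $R$. Denote by $u_g$ the canonical unitaries in $R\rtimes_\beta\Gamma$. For $k\ge-1$, the elements
$$
x\otimes bu_g,\qquad x\in M_k[g],\quad b\in R,\quad g\in\Gamma,
$$
span a $*$-subalgebra of $M_k\otimes(R\rtimes_\beta\Gamma)$. Let $M_k^\beta$ be its weak closure, and put $N^\beta=M_{-1}^\beta$ and $M^\beta=M_0^\beta$. This is an instance of the braided tensor product, cf.~\cite{NV10}.

The map sending $x\in M_k[g]$ to $x\otimes u_g$ preserves products, adjoints and traces. It therefore extends to a normal embedding $\delta\colon M_k\to M_k^\beta$, and $M_k^\beta$ is generated by $\delta(M_k)$ and $1\otimes R$.

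\begin{proposition}\label{prop:invariant}
The inclusion $N^\beta\subset M^\beta$ is a subfactor of index $[M:N]$, with Jones tower $(M_k^\beta)_k$ and standard invariant $\cG[1]$.
\end{proposition}

\begin{proof}
Since $\beta$ is outer, the relative commutant of $1\otimes R$ in $M_k\otimes(R\rtimes_\beta\Gamma)$ is $M_k\otimes1$. As $L^2(M_k^\beta)=\bigoplus_g\overline{M_k[g]}\otimes L^2(R)u_g$, an element $x\otimes1$ lies in $M_k^\beta$ exactly when $x$ is neutral. It commutes with $\delta(M_j)$ exactly when $x$ commutes with all homogeneous elements of $M_j$. Therefore
\begin{equation}\label{eq:commutant}
(M_j^\beta)'\cap M_k^\beta=(M_j'\cap M_k[1])\otimes1\qquad(-1\le j\le k).
\end{equation}
Taking $j=k$ we see that every $M_k^\beta$ is a II$_1$ factor.

The expectations in the original tower preserve degrees, so $E_{M_{k-1}}\otimes\id$ restricts to the trace preserving expectation $E\colon M_k^\beta\to M_{k-1}^\beta$. Hence the projection $e=e_k\otimes1=\delta(e_k)$ satisfies $eze=E(z)e$ for $z\in M_k^\beta$, and its expectation onto $M_k^\beta$ equals $[M:N]^{-1}$. Together with $M_k^\beta$ it generates $M_{k+1}^\beta$.

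Take a Pimsner--Popa basis $(m_i)_i$ of $M_k$ over $M_{k-1}$. Then $\sum_i\delta(m_i)e\delta(m_i)^*=1$. Multiplying on the right by $ze$, with $z\in M_k^\beta$, and taking the expectation onto $M_k^\beta$, we get
$$
z=\sum_i\delta(m_i)E(\delta(m_i)^*z).
$$
Consequently $[M_k^\beta:M_{k-1}^\beta]=\sum_i\tau(m_im_i^*)=[M:N]$. Thus \eqref{eq:basic} holds at every level, and $(M_k^\beta)_k$ is the Jones tower. The last assertion follows from \eqref{eq:commutant}.
\end{proof}

The ambient algebra $M\otimes(R\rtimes_\beta\Gamma)$ is not injective when $\Gamma$ is nonamenable. Nevertheless we have the following.

\begin{proposition}\label{prop:hyperfinite}
If $M$ is hyperfinite, then so are $M^\beta$ and $N^\beta$.
\end{proposition}

\begin{proof}
It suffices to show that $M^\beta$ is injective. Let $P_g$ be the projection of $L^2(M)$ onto $H_g$. We identify $L^2(M^\beta)$ with $L^2(M)\otimes L^2(R)$ by the unitary $\delta(x)(1\otimes b)\mapsto x\otimes b$. Then $\delta(y)$ acts on the left as $y\otimes1$, while $1\otimes b$ acts as
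$$
\pi(b)=\sum_gP_g\otimes\beta_{g^{-1}}(b).
$$
In this way $M^\beta$ becomes a subalgebra of the injective algebra $L=B(L^2(M))\otimes R$.

Consider the normal unital completely positive map
$$
\Phi\colon L\to B(L^2(M)),\qquad\Phi(T)=\sum_gP_g(\id\otimes\tau)(T)P_g .
$$
For $y\in M[h]$, the element $\Phi((y\otimes1)\pi(b))$ equals $\tau(b)y$ if $h=1$, and is zero otherwise. By normality, $\Phi$ maps $M^\beta$ into $M$ and preserves the trace. Let $\varphi$ be a hypertrace for $M$, that is, an $M$-central state on $B(L^2(M))$ extending $\tau$. Then $\psi=\varphi\Phi$ is a state on $L$ extending the trace of $M^\beta$.

We claim that $\psi$ is $M^\beta$-central. Take $T\in L$ and $y\in M[h]$, and consider the bounded operator
$$
S=\sum_gP_g(\id\otimes\tau)(T)P_{hg}.
$$
From $yP_g=P_{hg}y$ we get $\Phi((y\otimes1)T)=yS$ and $\Phi(T(y\otimes1))=Sy$, and $\varphi$ takes the same value on these operators. Next, $\Phi(\pi(b)T)=\Phi(T\pi(b))$ for $b\in R$, because $\pi(b)$ commutes with $P_g\otimes1$, acts on its range as an element of $1\otimes R$, and $\id\otimes\tau$ vanishes on commutators with $1\otimes R$. So $\psi(zT)=\psi(Tz)$ for all $z$ in a $\|\cdot\|_2$-dense subalgebra of $M^\beta$. For every $z\in M^\beta$ both sides are bounded by $\|z\|_2\|T\|$, by the Cauchy--Schwarz inequality, and the claim follows.

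The formula $\tau(\mathcal E(T)z)=\psi(Tz)$, $z\in M^\beta$, now defines a conditional expectation $\mathcal E\colon L\to M^\beta$. Hence $M^\beta$ is injective.
\end{proof}

\section{Subfactors with a common standard invariant}\label{sec:main}

\subsection{Holonomy of a grading}

A grading need not have any relation to the inclusion. For example, if we grade $N\otimes R\subset M\otimes R$ using only the second factor, then twisting changes nothing up to isomorphism. The relevant part of the group is the following.

\begin{definition}\label{def:holonomy}
Let $N\subset M$ be a $\Gamma$-graded subfactor. We call $g\in\Gamma$ \emph{balanced} if, for some $k\ge0$, there is an at most countable family of elements $x_n\in M_k[g]$ such that
$$
\sum_nE_N(x_nx_n^*)=1=\sum_nE_N(x_n^*x_n).
$$
The subgroup generated by the balanced elements is the \emph{holonomy group} of the grading.
\end{definition}

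Note that the inverse of a balanced element is balanced. We can now state the main theorem.

\begin{theorem}\label{thm:main}
Let $N\subset M$ be a $\Gamma$-graded hyperfinite subfactor with standard invariant $\cG$, and assume that the holonomy group is nonamenable. Then there are continuum many pairwise stably nonisomorphic hyperfinite subfactors with standard invariant $\cG[1]$.
\end{theorem}

The proof occupies the rest of this section.

\subsection{A countable invariant}

For $\theta\in\mathbb R$, by a \emph{$\theta$-representation} we mean a family of unitaries $(W_v)_{v\in\Z^2}$ such that
$$
W_vW_{v'}=\exp(\pi i\theta\det(v,v'))W_{v+v'} .
$$
Let $A_\theta$ be the universal C$^*$-algebra generated by a $\theta$-representation $(w_v)_v$. Since $F$ preserves the determinant, it acts on $A_\theta$ by $\sigma_f(w_v)=w_{fv}$.

\begin{definition}
For a subfactor $N\subset M$, let $\Theta(N\subset M)$ be the set of $\theta\in[0,1)$ for which there exist a $\theta$-representation $(W_v)_v$ in $N$ and tracial vectors $\eta_1,\eta_2\in\cH(N\subset M)$ such that
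\begin{equation}\label{eq:present}
\eta_iW_v=W_{s_iv}\eta_i\qquad(v\in\Z^2,\ i=1,2).
\end{equation}
\end{definition}

This set depends only on the isomorphism class of the subfactor. To bound its size we need the following consequence of relative property (T).

\begin{lemma}\label{lem:state}
There is $\eps>0$ with the following property. If $t\in\mathbb R$ and $A_t$ has a state $\varphi$ such that
$$
|\varphi(w_{v_i})-1|<\eps\qquad\text{and}\qquad\|\varphi\sigma_{s_i}-\varphi\|<\eps\qquad(i=1,2),
$$
then $t\in\Z$.
\end{lemma}

\begin{proof}
The automorphisms $\Ad w_v$ and $\sigma_f$ define an action $\alpha$ of $\Z^2\rtimes F$ on $A_t$, hence on the von Neumann algebra $A_t^{**}$. Consider the standard form of $A_t^{**}$ \cite{Haa75}. Let $U$ be the canonical unitary representation implementing $\alpha$, and let $\xi$ be the unit vector in the positive cone representing $\varphi$. Then
$$
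\|U_\gamma\xi-\xi\|^2\le\|\varphi\alpha_\gamma-\varphi\|\qquad(\gamma\in\Z^2\rtimes F).
$$
For $\gamma=s_i$ the right hand side is less than $\eps$. For $\gamma=v_i$ it is at most $2\|w_{v_i}^*\xi-\xi\|\le2\sqrt{2\eps}$. By \eqref{eq:T} we can therefore choose $\eps<1/2$, depending only on $C$, so that the projection $\xi_0$ of $\xi$ onto the $\Z^2$-invariant vectors satisfies $\|\xi-\xi_0\|<1/4$.

Then the number $c=(w_{v_1}\xi_0,\xi_0)$ is at distance less than $1/2$ from $\varphi(w_{v_1})$, so $c\ne0$. On the other hand, $\alpha_{v_2}(w_{v_1})=\exp(-2\pi it)w_{v_1}$, and the invariance of $\xi_0$ gives $c=\exp(-2\pi it)c$. Hence $t\in\Z$.
\end{proof}

\begin{proposition}\label{prop:countable}
For every subfactor $N\subset M$, the set $\Theta(N\subset M)$ is at most countable.
\end{proposition}

\begin{proof}
Write $\cH=\cH(N\subset M)$ and take $\eps$ from Lemma~\ref{lem:state}. Suppose that the set is uncountable. As $L^2(N)$ and $\cH$ are separable, it contains two different numbers $\theta$ and $\theta'$ whose data $(W,\eta_1,\eta_2)$ and $(W',\eta_1',\eta_2')$ satisfy
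$$
\|W_{v_i}-W_{v_i}'\|_2<\eps,\qquad\|\eta_i-\eta_i'\|<\eps/2\qquad(i=1,2).
$$
Put $t=\theta-\theta'$. The operators $\zeta\mapsto W_v\zeta(W_v')^*$ form a $t$-representation on $L^2(N)$. So there is a state $\varphi$ on $A_t$ with
$$
\varphi(w_v)=\tau(W_v(W_v')^*),
$$
and we have $|\varphi(w_{v_i})-1|<\eps$.

Fix $i$. Since $\det s_i=1$, the formula $\pi(w_v)\zeta=W_{s_iv}\zeta(W_v')^*$ defines a representation $\pi$ of $A_t$ on $\cH$. Using \eqref{eq:present} and traciality of the two vectors, we compute
\begin{align*}
(\pi(w_v)\eta_i,\eta_i)&=(\eta_iW_v(W_v')^*,\eta_i)=\varphi(w_v),\\
(\pi(w_v)\eta_i',\eta_i')&=(W_{s_iv}(W_{s_iv}')^*\eta_i',\eta_i')=\varphi(w_{s_iv}).
\end{align*}
The elements $w_v$ span a dense subspace of $A_t$. Thus $\varphi$ and $\varphi\sigma_{s_i}$ are the vector states of $\eta_i$ and $\eta_i'$ in one and the same representation, and therefore
$$
\|\varphi\sigma_{s_i}-\varphi\|\le2\|\eta_i-\eta_i'\|<\eps .
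$$
Lemma~\ref{lem:state} gives $t\in\Z$, which contradicts $0<|t|<1$.
\end{proof}

\subsection{From nonamenable groups to rotation algebras}

We next construct the actions by which we are going to twist. The first step of the proof is Epstein's co-induction \cite{Eps07}, applied to a rotation algebra.

\begin{proposition}\label{prop:action}
Let $\Lambda$ be a nonamenable subgroup of $\Gamma$, and let $\theta\in[0,1)$. Then there exist an outer action $\beta$ of $\Gamma$ on $R$, a $\theta$-representation $(W_v)_v$ in $R$, and projections $p_{i,g}\in R$, for $i=1,2$ and $g\in\Lambda$, such that
\begin{gather}
\sum_{g\in\Lambda}p_{i,g}=1=\sum_{g\in\Lambda}\beta_g(p_{i,g}),\label{eq:partition}\\
\beta_g(p_{i,g}W_v)=W_{s_iv}\,\beta_g(p_{i,g})\qquad(v\in\Z^2).\label{eq:local}
\end{gather}
Moreover, $\beta$ can be chosen conjugate to $\beta\otimes\id_R$.
\end{proposition}

\begin{proof}
Consider the Bernoulli shift of $\Gamma$ on $Y=[0,1]^\Gamma$. Its restriction to $\Lambda$ is a Bernoulli shift with nonatomic base, so it is isomorphic to the shift on $[0,1]^\Lambda$. By the theorem of Gaboriau and Lyons there is a measure preserving action $(f,y)\mapsto f*y$ of $F$ on $Y$ such that $F*y\subset\Lambda y$ almost everywhere. After removing a $\Gamma$-invariant null set, we may assume that this inclusion holds everywhere and that both actions are free. By ergodicity of $\Gamma$ we may also assume that the number of $F$-orbits in $\Gamma y$ is a constant $\kappa\in\{1,2,\dots,\infty\}$. Let $I$ be the set of integers $j$ with $0\le j<\kappa$.

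Enumerate $\Gamma$. Put $r_0(y)=y$, and for $0<j<\kappa$ let $r_j(y)$ be the first point of $\Gamma y$ outside the $F$-orbits of $r_0(y),\dots,r_{j-1}(y)$. The maps $r_j$ are measurable, and the points $r_j(y)$, $j\in I$, represent the $F$-orbits in $\Gamma y$. Hence, given $g\in\Gamma$, $y\in Y$ and $j\in I$, there are unique $j'\in I$ and $f\in F$ such that
\begin{equation}\label{eq:choice}
r_{j'}(gy)=f*r_j(y).
\end{equation}
For fixed $g$ and $y$, the map $j\mapsto j'$ is a permutation of $I$.

Let $A$ be the von Neumann algebra generated by $A_\theta$ in the GNS representation of the trace $\tau(w_v)=\delta_{v,0}$. It is injective, and $\sigma$ extends to a trace preserving action of $F$ on $A$. For $a\in A$, write $a^{(j)}$ for the copy of $a$ in the $j$th factor of $A^{\otimes I}$. Define a trace preserving automorphism $c(g,y)$ of $A^{\otimes I}$ by
$$
c(g,y)(a^{(j)})=\sigma_f(a)^{(j')},
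$$
with $j'$ and $f$ as in \eqref{eq:choice}. It depends measurably on $y$, and uniqueness in \eqref{eq:choice} implies that $c(g'g,y)=c(g',gy)c(g,y)$. We thus get a trace preserving action $\gamma$ of $\Gamma$ on the injective algebra $B=L^\infty(Y)\otimes A^{\otimes I}$, given by
$$
\gamma_g(b)(gy)=c(g,y)(b(y)).
$$

Put $W_v=1\otimes w_v^{(0)}$, and let $p_{i,g}$ be the characteristic function of
$$
Y_{i,g}=\{y\in Y : s_i*y=gy\}.
$$
The sets $Y_{i,g}$, $g\in\Lambda$, form a partition of $Y$, and so do the sets $gY_{i,g}=s_i*Y_{i,g}$. If $y\in Y_{i,g}$ and $j=0$, then \eqref{eq:choice} holds with $j'=0$ and $f=s_i$. This gives \eqref{eq:partition} and \eqref{eq:local} with $\gamma$ in place of $\beta$.

It remains to embed $B$ unitally and equivariantly into $R$. Let the group $S_\infty$ of finitely supported permutations of $\N$ act on $B^{\otimes\N}$, and put $\tilde B=B^{\otimes\N}\rtimes S_\infty$. This algebra is finite and injective. Since the nontrivial conjugacy classes of $S_\infty$ are infinite, every central element of $\tilde B$ lies in $B^{\otimes\N}$. It is invariant under permutations, so it is a scalar. Hence $\tilde B\cong R$. The diagonal action $\gamma^{\otimes\N}$ commutes with $S_\infty$ and extends to an action $\tilde\gamma$ on $\tilde B$. Finally, we let $\beta$ be the action on
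$$
\tilde B\otimes R^{\otimes\Gamma}\otimes R\cong R
$$
which is the tensor product of $\tilde\gamma$, the Bernoulli shift and the trivial action. It is outer because the Bernoulli shift is, and it is conjugate to $\beta\otimes\id_R$. The first tensor factor of $B^{\otimes\N}$ is the required copy of~$B$.
\end{proof}

\subsection{Proof of the main theorem}

Let $N\subset M$ be as in Theorem~\ref{thm:main}, with holonomy group $\Lambda$. For an outer action $\beta$ of $\Gamma$ on $R$, we identify $R$ with $1\otimes R\subset N^\beta$.

\begin{lemma}\label{lem:implement}
For every $g\in\Lambda$ there is a tracial vector $\xi_g\in\cH(N^\beta\subset M^\beta)$ such that $\xi_gb=\beta_g(b)\xi_g$ for all $b\in R$.
\end{lemma}

\begin{proof}
Assume first that $g$ is balanced, and take $x_n\in M_k[g]$ as in Definition~\ref{def:holonomy}. Put
$$
\xi_g=(x_n\otimes u_g)_n\in L^2(M_k^\beta)\otimes\ell^2(\N).
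$$
The commutation relation is clear. For $z\in N^\beta$ we have
$$
(z\xi_g,\xi_g)=\sum_n\tau\big(z(x_nx_n^*\otimes1)\big)=\sum_n\tau\big(z(E_N(x_nx_n^*)\otimes1)\big)=\tau(z).
$$
In the same way $\sum_nE_N(x_n^*x_n)=1$ gives $(\xi_gz,\xi_g)=\tau(z)$.

In general $g=g_1\cdots g_m$ with all $g_j$ balanced. Then the tensor product of $\xi_{g_1},\dots,\xi_{g_m}$ over $N^\beta$ has the required properties, and by Section~\ref{sec:subf} it can be regarded as a vector in $\cH(N^\beta\subset M^\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $\theta\in[0,1)$ and take $\beta=\beta(\theta)$, $W_v$ and $p_{i,g}$ from Proposition~\ref{prop:action}. By Propositions~\ref{prop:invariant} and~\ref{prop:hyperfinite}, $N^\beta\subset M^\beta$ is a hyperfinite subfactor with standard invariant $\cG[1]$. We claim that
\begin{equation}\label{eq:theta}
\theta\in\Theta(N^\beta\subset M^\beta).
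\end{equation}

With $\xi_g$ as in Lemma~\ref{lem:implement}, consider the vectors
$$
\eta_i=(\xi_gp_{i,g})_{g\in\Lambda}=(\beta_g(p_{i,g})\xi_g)_{g\in\Lambda}
$$
in a countable direct sum of copies of $\cH(N^\beta\subset M^\beta)$. For $z\in N^\beta$, \eqref{eq:partition} gives
$$
(z\eta_i,\eta_i)=\sum_g\tau(z\beta_g(p_{i,g}))=\tau(z),\qquad(\eta_iz,\eta_i)=\sum_g\tau(p_{i,g}z)=\tau(z),
$$
so $\eta_i$ is tracial. By \eqref{eq:local},
$$
\xi_gp_{i,g}W_v=\beta_g(p_{i,g}W_v)\xi_g=W_{s_iv}\beta_g(p_{i,g})\xi_g,
$$
that is, $\eta_iW_v=W_{s_iv}\eta_i$. This proves \eqref{eq:theta}.

By \eqref{eq:theta} and Proposition~\ref{prop:countable}, a given subfactor is isomorphic to $N^{\beta(\theta)}\subset M^{\beta(\theta)}$ for at most countably many $\theta$. Our family therefore contains continuum many isomorphism classes.

Finally, since $\beta$ is conjugate to $\beta\otimes\id_R$, the subfactor $N^\beta\subset M^\beta$ is isomorphic to $N^\beta\otimes R\subset M^\beta\otimes R$. All amplifications of $R$ are isomorphic to $R$, so this subfactor is isomorphic to all of its amplifications. Hence two members of the family are stably isomorphic only if they are isomorphic.
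\end{proof}

\begin{remark}
For every II$_1$ factor $Q$ we have $\Theta(N\subset M)\subset\Theta(N\otimes Q\subset M\otimes Q)$, as is seen by tensoring the unitaries and the vectors with $1$. So the above family still contains continuum many isomorphism classes after tensoring with any fixed $Q$.
\end{remark}

\section{Applications to Popa's conjecture}\label{sec:appl}

\subsection{Graded tensor categories}

In the first application the assumption involves only the standard invariant.

\begin{theorem}\label{thm:morita}
Let $N\subset M$ be a hyperfinite subfactor. Assume that $\cC(N\subset M)$ is Morita equivalent to a rigid C$^*$-tensor category faithfully graded by a nonamenable group. Then there are continuum many pairwise stably nonisomorphic hyperfinite subfactors with the same standard invariant as $N\subset M$.
\end{theorem}

For the proof we need a criterion for an element to be balanced.

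\begin{lemma}\label{lem:balanced}
Let $N\subset M$ be a $\Gamma$-graded subfactor such that $N[1]$ is a factor. Then all elements of $\bigcup_{k\ge0}\supp M_k$ are balanced.
\end{lemma}

\begin{proof}
Put $Q=N[1]$ and assume that $X=M_k[g]$ is nonzero. For $x\in X$, the elements $E_N(xx^*)$ and $E_N(x^*x)$ lie in $Q$. By Zorn's lemma there is a maximal set $\{x_n\}_n$ of nonzero elements of $X$ such that
$$
a=\sum_nE_N(x_nx_n^*)\le1\qquad\text{and}\qquad b=\sum_nE_N(x_n^*x_n)\le1 .
$$
This set is at most countable, since $\tau(a)=\tau(b)=\sum_n\|x_n\|_2^2\le1$.

Suppose that $\tau(a)<1$. Then there are nonzero projections $p,q\in Q$ and $c>0$ such that $cp\le1-a$ and $cq\le1-b$. We have $pXq\ne0$. Indeed, otherwise $QXQ\subset X$ would give $upu^*Xvqv^*=0$ for all unitaries $u,v\in Q$, and then $X=0$ because $Q$ is a factor. Choose a nonzero $y\in pXq$, different from all $x_n$, with $\|y\|^2\le c$. Then $E_N(yy^*)\le cp$ and $E_N(y^*y)\le cq$, which contradicts maximality. Hence $a=b=1$.
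\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:morita}]
Let $\cD$ be the graded category and $\Gamma$ be the grading group. We realize $\cD$ by $P$-bimodules and take the irreducible $P$-$N$-bimodule $Z$ as in Section~\ref{sec:morita}. As a right module, $Z\cong p(\C^n\otimes L^2(N))$ for a projection $p\in\Mat_n(N)$. The algebras
$$
\tilde M_k=p\Mat_n(M_k)p
$$
form the Jones tower of an amplification $\tilde N\subset\tilde M$ of $N\subset M$. The left action on $Z$ identifies $P$ with an irreducible finite index subfactor of $\tilde N$, and as $P$-bimodules
$$
L^2(\tilde M_k)\cong Z\otimes_NL^2(M_k)\otimes_N\bar Z .
$$
By \eqref{eq:ZXZ}, these bimodules belong to $\cD$, and every simple object of $\cD$ occurs in one of them.

Let $H_g\subset L^2(\tilde M_k)$ be the sum of the irreducible $P$-subbimodules of degree $g$. We claim that this is a grading of $\tilde M_k$. As $[\tilde M_k:P]<\infty$, the right $P$-bounded vectors in $L^2(\tilde M_k)$ are exactly the elements of $\tilde M_k$. They are preserved by bimodule projections, so $\tilde M_k\cap H_g$ is dense in $H_g$. Multiplication extends to a bounded bimodule map $H_g\otimes_PH_h\to L^2(\tilde M_k)$. Its domain has degree $gh$, so its image lies in $H_{gh}$. The involution carries a subbimodule onto a copy of its conjugate, so it maps $H_g$ onto $H_{g^{-1}}$. Finally, a nonzero $P$-central vector generates a copy of the trivial bimodule. Hence
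$$
P'\cap\tilde M_k\subset H_1,
$$
and in particular $1\in H_1$. This proves the claim.

These gradings are compatible with the inclusions in the tower. The last formula shows that all higher relative commutants, and with them the Jones projections, are neutral. Thus $\tilde N\subset\tilde M$ is a $\Gamma$-graded subfactor, the gradings of its tower are those of Lemma~\ref{lem:tower}, and $\cG[1]=\cG$.

The algebra $\tilde N[1]$ lies between $P$ and $\tilde N$. Since $P'\cap\tilde N=\C1$, it is a factor. Since the grading of $\cD$ is faithful, $\bigcup_{k\ge0}\supp\tilde M_k=\Gamma$. By Lemma~\ref{lem:balanced} the holonomy group is $\Gamma$, and Theorem~\ref{thm:main} applies.
\end{proof}

If the neutral component is amenable, the assumption on the group follows from the hypothesis of Popa's conjecture. To explain this, denote by $\lambda(X)$ the operator of multiplication by an object $X\in\cD$ on $\ell^2(\Irr(\cD))$, and by $C_r^*(\cD)$ the C$^*$-algebra generated by these operators. We always have $\|\lambda(X)\|\le d(X)$, where $d$ is the intrinsic dimension. The category $\cD$ is \emph{amenable} if $\lambda(X)\mapsto d(X)$ extends to a character of $C_r^*(\cD)$. The standard invariant of an extremal subfactor is amenable if the squared norm of the principal graph, that is, the number $\|\lambda(L^2(M))\|$, equals $[M:N]$.

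\begin{corollary}
Let $N\subset M$ be an extremal hyperfinite subfactor with nonamenable standard invariant. Assume that $\cC(N\subset M)$ is Morita equivalent to a category $\cD$ which is faithfully graded by a group $\Gamma$ and has amenable neutral component. Then the conclusion of Theorem~\ref{thm:morita} holds.
\end{corollary}

\begin{proof}
We have to show that $\Gamma$ is nonamenable. Let $\cD_1$ be the neutral component. Compression to $\ell^2(\Irr(\cD_1))$ maps $C_r^*(\cD)$ into $C_r^*(\cD_1)$. Composing it with the dimension character we get a state, whose GNS representation acts on $\ell^2(\Gamma)$ and sends $\lambda(X)$, for simple $X$, to $d(X)$ times the translation by $\deg X$. If $\Gamma$ were amenable, it would follow that $\cD$ is amenable.

In that case take $X=L^2(M)\in\cC(N\subset M)$ and the self-conjugate object $Y=Z\otimes_NX\otimes_N\bar Z$ of $\cD$. By Frobenius reciprocity,
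$$
\dim\Hom(\un,Y^{\otimes2n})=\dim\Hom\big(\un,(\bar Z\otimes_PZ\otimes_NX)^{\otimes2n}\big)\le\big(d(Z)^2\|\lambda(X)\|\big)^{2n}.
$$
The left hand side is the $2n$th moment of $\lambda(Y)$ for the faithful trace on $C_r^*(\cD)$ defined by the unit object. Its $2n$th root therefore tends to $\|\lambda(Y)\|=d(Y)=d(Z)^2d(X)$. Hence $\|\lambda(X)\|=d(X)=[M:N]$, contrary to the assumption.
\end{proof}

\begin{example}
Let finite groups $H$ and $K$ act outerly on $R$, and let $\Gamma\subset\Out(R)$ be the group that they generate. The category of the Bisch--Haagerup subfactor $R^H\subset R\rtimes K$ is Morita equivalent to the category of $R$-bimodules generated by the elements of $\Gamma$. The latter is faithfully graded by $\Gamma$, whatever the obstruction in $H^3(\Gamma;\mathbb T)$ to lifting $\Gamma$ to an action may be. So Theorem~\ref{thm:morita} applies whenever $\Gamma$ is nonamenable.

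Next, the category of a tensor product of two subfactors is the Deligne product of their categories. If one of the two satisfies the assumption of Theorem~\ref{thm:morita}, then so does the tensor product. In particular, for nonamenable $\Gamma$ the theorem applies to
$$
R^H\otimes N\subset(R\rtimes K)\otimes M
$$
for every hyperfinite subfactor $N\subset M$. Here the neutral component is $\cC(N\subset M)$, on which there is no restriction.
\end{example}

\subsection{Graded commuting squares}

In the proof of Theorem~\ref{thm:morita} every algebra in the tower had finite support. We now turn to gradings for which this need not be so. Consider a nondegenerate commuting square of finite dimensional algebras
\begin{equation}\label{eq:cell}
\begin{matrix}A_{10}&\subset&A_{11}\\ \cup&&\cup\\ \C&\subset&A_{01}\end{matrix}
\end{equation}
with connected inclusion graphs, a Markov trace and $A_{01}\ne\C$. Iterating the basic construction along the rows gives a hyperfinite subfactor $N\subset M$, where $N$ is generated by $A_{01}$ and the Jones projections of the rows. Let $C_k\subset M_k$ be the finite dimensional algebra generated by $A_{10}$ and $e_0,\dots,e_{k-1}$. Then $E_N(x)=\tau(x)1$ for $x\in C_k$, and by Ocneanu's compactness theorem
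\begin{equation}\label{eq:Ocneanu}
N'\cap M_k=A_{01}'\cap C_k,
\end{equation}
see \cite[Chapter~5]{JS97}.

\begin{theorem}\label{thm:cell}
Assume that in \eqref{eq:cell} the algebra $A_{11}$ is $\Gamma$-graded, that $A_{10}$ and $A_{01}$ are graded subalgebras, and that
\begin{itemize}
\item[(a)] the group generated by $\supp A_{10}$ is nonamenable;
\item[(b)] the group generated by $\supp A_{01}$, acting by conjugation on $\Gamma\setminus\{1\}$, has only infinite orbits.
\end{itemize}
Then there are continuum many pairwise stably nonisomorphic hyperfinite subfactors with the same standard invariant as $N\subset M$.
\end{theorem}

\begin{proof}
Applying Lemma~\ref{lem:tower} along the upper row, and then \eqref{eq:pregrading} to the union of the resulting algebras, we get a grading of $M$. The subalgebra $N$ is graded, and so are the subalgebras $C_k\subset M_k$. If $x\in A_{10}[g]$ and $\|x\|_2=1$, then $E_N(xx^*)=1=E_N(x^*x)$. Thus all elements of $\supp A_{10}$ are balanced, and by (a) the holonomy group is nonamenable.

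It remains to check that $\cG[1]=\cG$. By \eqref{eq:Ocneanu}, an element $x\in N'\cap M_k$ is a finite sum $\sum_gx_g$ with $x_g\in C_k[g]$. Take a nonzero $y\in A_{01}[h]$. Comparing the components of degree $hg$ in $yx=xy$, we get
$$
yx_g=x_{hgh^{-1}}y .
$$
Since $E_N$ is scalar on $C_k$, we have $\|yx_g\|_2=\|y\|_2\|x_g\|_2$. So $x_g\ne0$ implies $x_{hgh^{-1}}\ne0$. The finite set $\{g : x_g\ne0\}$ is therefore invariant under conjugation by $\supp A_{01}$, and by (b) it is contained in $\{1\}$. Hence $x$ is neutral, and we can apply Theorem~\ref{thm:main}.
\end{proof}

\begin{example}
Let $p$ and $l$ be different primes congruent to $1$ modulo $4$. Let $S\subset\mathrm{SO}(3)$ be the set of rotations defined by the quaternions of norm $p$ with integer coefficients and odd real part. Define $T$ in the same way using $l$, and let $\Gamma$ be the group generated by $S\cup T$. The following facts are well known \cite{Moz95,BM00}. The sets $S$ and $T$ are symmetric, with $p+1$ and $l+1$ elements. They generate nonabelian free groups with trivial intersection, and the set $ST=TS$ has $(p+1)(l+1)$ elements.

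Take an arbitrary function $c\colon S\times T\to\mathbb T$ and define a unitary $u$ on $\ell^2(S)\otimes\ell^2(T)$ by
$$
u(\delta_s\otimes\delta_t)=c(s,t)\,\delta_{s'}\otimes\delta_{t'},\qquad\text{where }ts=s't' .
$$
Put
$$
A_{11}=B(\ell^2(S)\otimes\ell^2(T)),\qquad A_{10}=B(\ell^2(S))\otimes1,\qquad A_{01}=u(1\otimes B(\ell^2(T)))u^* .
$$
We grade $A_{11}$ by giving the matrix unit $e_{ss'}\otimes e_{tt'}$ the degree $st(s't')^{-1}$. Then $a=e_{ss'}\otimes1$ has degree $s(s')^{-1}$, while $b=u(1\otimes e_{tt'})u^*$ has degree $t(t')^{-1}$. In particular, $\tau(ab)=0$ unless $s=s'$ and $t=t'$. In the remaining case
$$
\tau(ab)=\frac{|sT\cap tS|}{(p+1)(l+1)}=\tau(a)\tau(b),
$$
because $s^{-1}t$ has exactly one factorization in $TS$. So these algebras form a commuting square, which is nondegenerate by a dimension count.

The supports of $A_{10}$ and $A_{01}$ generate subgroups of index at most two in the free groups generated by $S$ and $T$. This gives (a). Every nonabelian free subgroup of $\mathrm{SO}(3)$ is dense and hence has trivial centralizer. Applying this to the finite index subgroups of the group generated by $T$, we get (b). Thus, for every choice of the phases $c$, the standard invariant of the resulting subfactor of index $(p+1)^2$ has continuum many hyperfinite realizations.
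\end{example}

\begin{thebibliography}{CHJP22}

\bibitem[BH96]{BH96}
D. Bisch and U. Haagerup, \emph{Composition of subfactors: new examples of infinite depth subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{29} (1996), 329--383.

\bibitem[BN26]{BN26}
D. Bisch and R. Nicoara, \emph{Nonisomorphic hyperfinite subfactors with the same Jones index and $A_\infty$ principal graphs}, preprint (2026), arXiv:2612.45099.

\bibitem[BNP07]{BNP07}
D. Bisch, R. Nicoara, and S. Popa, \emph{Continuous families of hyperfinite subfactors with the same standard invariant}, Internat. J. Math. \textbf{18} (2007), 255--267.

\bibitem[BV15]{BV15}
A. Brothier and S. Vaes, \emph{Families of hyperfinite subfactors with the same standard invariant and prescribed fundamental group}, J. Noncommut. Geom. \textbf{9} (2015), 775--796.

\bibitem[Bur91]{Bur91}
M. Burger, \emph{Kazhdan constants for $\mathrm{SL}(3,\Z)$}, J. Reine Angew. Math. \textbf{413} (1991), 36--67.

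\bibitem[BM00]{BM00}
M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 151--194.

\bibitem[CHJP22]{CHJP22}
Q. Chen, R. Hern\'andez Palomares, C. Jones, and D. Penneys, \emph{Q-system completion for C$^*$ 2-categories}, J. Funct. Anal. \textbf{283} (2022), 109524.

\bibitem[Con76]{Con76}
A. Connes, \emph{Classification of injective factors}, Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem[Con80]{Con80}
A. Connes, \emph{A factor of type II$_1$ with countable fundamental group}, J. Operator Theory \textbf{4} (1980), 151--153.

\bibitem[Eps07]{Eps07}
I. Epstein, \emph{Orbit inequivalent actions of non-amenable groups}, preprint (2007), arXiv:0707.4215.

\bibitem[GL09]{GL09}
D. Gaboriau and R. Lyons, \emph{A measurable-group-theoretic solution to von Neumann's problem}, Invent. Math. \textbf{177} (2009), 533--540.

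\bibitem[Haa75]{Haa75}
U. Haagerup, \emph{The standard form of von Neumann algebras}, Math. Scand. \textbf{37} (1975), 271--283.

\bibitem[Ioa11]{Ioa11}
A. Ioana, \emph{Orbit inequivalent actions for groups containing a copy of $\mathbb F_2$}, Invent. Math. \textbf{185} (2011), 55--73.

\bibitem[Jon83]{Jon83}
V. F. R. Jones, \emph{A converse to Ocneanu's theorem}, J. Operator Theory \textbf{10} (1983), 61--63.

\bibitem[JS97]{JS97}
V. F. R. Jones and V. S. Sunder, \emph{Introduction to subfactors}, London Math. Soc. Lecture Note Series, vol.~234, Cambridge University Press, 1997.

\bibitem[Lon94]{Lon94}
R. Longo, \emph{A duality for Hopf algebras and for subfactors. I}, Comm. Math. Phys. \textbf{159} (1994), 133--150.

\bibitem[Mas97]{Mas97}
T. Masuda, \emph{An analogue of Longo's canonical endomorphism for bimodule theory and its application to asymptotic inclusions}, Internat. J. Math. \textbf{8} (1997), 249--265.

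\bibitem[Moz95]{Moz95}
S. Mozes, \emph{Actions of Cartan subgroups}, Israel J. Math. \textbf{90} (1995), 253--294.

\bibitem[M\"ug03]{Mug03}
M. M\"uger, \emph{From subfactors to categories and topology. I}, J. Pure Appl. Algebra \textbf{180} (2003), 81--157.

\bibitem[NY18]{NY18}
S. Neshveyev and M. Yamashita, \emph{Categorically Morita equivalent compact quantum groups}, Doc. Math. \textbf{23} (2018), 2165--2216.

\bibitem[NV10]{NV10}
R. Nest and C. Voigt, \emph{Equivariant Poincar\'e duality for quantum group actions}, J. Funct. Anal. \textbf{258} (2010), 1466--1503.

\bibitem[NPS07]{NPS07}
R. Nicoara, S. Popa, and R. Sasyk, \emph{On II$_1$ factors arising from 2-cocycles of $w$-rigid groups}, J. Funct. Anal. \textbf{242} (2007), 230--246.

\bibitem[PP88]{PP88}
M. Pimsner and S. Popa, \emph{Iterating the basic construction}, Trans. Amer. Math. Soc. \textbf{310} (1988), 127--133.

\bibitem[Pop94]{Pop94}
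S. Popa, \emph{Classification of amenable subfactors of type II}, Acta Math. \textbf{172} (1994), 163--255.

\bibitem[Pop99]{Pop99}
S. Popa, \emph{Some properties of the symmetric enveloping algebra of a subfactor, with applications to amenability and property T}, Doc. Math. \textbf{4} (1999), 665--744.

\bibitem[Pop23]{Pop23}
S. Popa, \emph{W$^*$-representations of subfactors and restrictions on the Jones index}, Enseign. Math. \textbf{69} (2023), 149--215.

\end{thebibliography}

\end{document}
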